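\documentclass[reqno, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, hmargin=3cm, vmargin=3cm]{geometry}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Counting geodesic chords without the Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of a theorem of Allais: on a forward complete
    Finsler manifold whose fundamental group is infinite and which does not
    have the homotopy type of a circle, any two points are joined by
    infinitely many geodesics with distinct images.
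    A triangle inequality for min-max values replaces index theory.
    The same method gives logarithmic growth as soon as the fundamental group
    has an element of infinite order, whether or not the manifold is closed.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be two points, possibly equal, of a connected forward complete
Finsler manifold $M$.
We call \emph{chord} a non-constant geodesic from $p$ to $q$, and we write
$n(\ell;p,q)\in\{0,1,\ldots,+\infty\}$ for the number of subsets of $M$ that
are images of chords of length at most $\ell$.
An infinite fundamental group provides infinitely many chords, but they could
all wind around a few closed geodesics, as they do on a flat circle.
Allais showed that this requires $M$ to have the homotopy type of $S^1$.
The purpose of this note is to give a simpler proof of his result.

\begin{thm}[{\cite[Theorem~1.2]{All}}]\label{thm:infinite}
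    Suppose that $\pi_1(M)$ is infinite and that $M$ is not
    homotopy-equivalent to $S^1$. Then, for all $p,q\in M$,
    \begin{equation*}
        \lim_{\ell\to+\infty} n(\ell;p,q)=+\infty.
    \end{equation*}
\end{thm}

The argument can be made quantitative.

\begin{thm}\label{thm:log}
    Suppose that $\pi_1(M)$ has an element of infinite order and that $M$ is
    not homotopy-equivalent to $S^1$.
    For every compact set $K\subset M$, there are $a>0$ and $b\in\R$ such that
    \begin{equation*}
        n(\ell;p,q)\geq a\log\ell+b,\quad \forall\ell>0,\ \forall p,q\in K.
    \end{equation*}
\end{thm}

The hypothesis on $\pi_1(M)$ holds when $\beta_1(M;\Z)\geq 1$.
Taking $K=M$, we thus recover the logarithmic bound for closed manifolds
\cite[Theorem~1.3]{All}.
For open manifolds, Theorem~\ref{thm:log} improves the bound
$\frac{\log\log\ell}{2\log 2}+b$ of \cite[Theorem~1.4]{All}.
There, a partition of unity lets us take $b$ continuous in $(p,q)$.
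In general $b$ must depend on both points, since $n(\ell;p,q)$ vanishes when
$\ell$ is less than the distance from $p$ to $q$.

When the universal cover of $M$ is not contractible, we follow Allais in
performing a min-max over spheres in each component of the path space, a scheme
which comes from Bangert-Hingston \cite{BH}.
The difficulty is to prevent one closed geodesic from carrying infinitely many
of the resulting chords.
In \cite{All}, this is done by bounding the index of a min-max chord and
showing that the index grows along the closed geodesic.
As the Finsler energy is not $C^2$, a finite dimensional reduction is also
needed.
We use lengths only. The min-max value $w$ satisfies
\begin{equation*}
    w(\alpha\cdot\beta)\leq w(\alpha)+L(\beta),
\end{equation*}
so what remains of a min-max geodesic, once an initial min-max arc is removed,
is length-minimizing in its homotopy class.
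Therefore a min-max chord cannot begin and end with two separate copies of
another one (Proposition~\ref{prop:key}), and this is all we need.

When the universal cover is contractible, \cite{All} appeals to the structure
of groups of subquadratic growth.
We use instead an elementary lemma on coverings by cosets.
It does not require finite generation, so it also handles groups such as $\Q$,
whose finitely generated subgroups are all cyclic.

The existence of infinitely many chords on closed Riemannian manifolds, with no
control on their images, is due to Morse and Serre \cite{Ser}.
Caponio-Javaloyes \cite{CJ}, following Tanaka, obtained geometrically distinct
ones between non-conjugate points when the Betti numbers of the loop space are
unbounded.
Allais credits the thesis of Mentges with the case of
Theorem~\ref{thm:infinite} where $p=q$ and the universal cover is not
contractible.
Several of our ingredients are classical.
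Lemma~\ref{lem:corner} is the usual corner argument, and
Lemma~\ref{lem:exist} is the first step of Lusternik-Schnirelmann theory
(see \cite{NR} for estimates on the second shortest geodesic).
Lemma~\ref{lem:group} combines a special case of Neumann's covering lemma
\cite{Neu} with Schur's transfer argument.
Lemma~\ref{lem:triangle} is a sharp form of the upper bound in
\cite[Lemma~4.1]{All}, and the idea of keeping most of a long curve fixed
during a homotopy goes back to Bangert \cite{Ban}.
What appears to be new is the use of this sharp form in place of the index.

\subsection*{Organisation of the paper}
Section~\ref{se:prelim} collects standard facts and sorts chords by their end
velocities.
Theorem~\ref{thm:infinite} is proved in Section~\ref{se:aspherical} when the
universal cover is contractible, and in Section~\ref{se:minmax} when it is not.
Section~\ref{se:log} is only needed for Theorem~\ref{thm:log}.

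\section{Preliminaries}\label{se:prelim}

\subsection{Conventions on path spaces}\label{se:paths}

For $x,y\in M$, let $\Omega_{x,y}$ be the space of $H^1$-paths $[0,1]\to M$
from $x$ to $y$.
An auxiliary complete Riemannian metric on $M$ makes it a complete Hilbert
manifold \cite[Chapter~2]{Kli}.
Homotopies of paths fix the end-points, and $\alpha\cdot\beta$ stands for
$\alpha$ followed by $\beta$.
The inclusion of $\Omega_{x,y}$ into the space of continuous paths from $x$ to
$y$ is a homotopy equivalence.
Hence the connected component $\Omega(\gamma)$ of a path $\gamma$ is its
homotopy class, concatenation with a fixed path is a homotopy equivalence
between components, and $\pi_k(\Omega(\gamma))\simeq\pi_{k+1}(M)$ for $k\geq1$.

\subsection{Standard facts on Finsler geodesics}

The Finsler metric $F$ is not assumed to be reversible. Length and energy are
\begin{equation*}
    L(\gamma):=\int_0^1F(\gamma')\ud t,\qquad
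    E(\gamma):=\int_0^1F(\gamma')^2\ud t,
\end{equation*}
so that $L^2\leq E$, with equality for paths of constant speed.
Geodesics have constant speed and are identified with their increasing
reparametrizations. Their \emph{velocities} are normalized by $F=1$.
A \emph{minimizer} is a geodesic which is shortest in its homotopy class.
We use the following facts, for which we refer to \cite[Chapter~6]{BCS}.
\begin{enumerate}[(a)]
    \item\label{it:ode} A non-constant geodesic is determined, in the past and
        in the future, by its velocity at one time. It extends to all positive
        times.
    \item\label{it:min} Each homotopy class contains a minimizer (the
        Hopf-Rinow theorem on the universal cover). A piecewise smooth path
        which is shortest in its class is a geodesic up to parametrization.
    \item\label{it:r} For each compact $K\subset M$, there is $r>0$ such that
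        non-constant geodesic loops based in $K$ have length at least $r$.
\end{enumerate}
The energy is $C^1$ on $\Omega_{x,y}$, its critical points are the geodesics,
and it satisfies the Palais-Smale condition
\cite[Section~2 and Theorem~3.1]{CJM}.
The deformation lemma \cite[Chapter~II, Theorem~3.11]{Str} then reads:
\begin{enumerate}[(a)]
    \setcounter{enumi}{3}
    \item\label{it:def} Let $\Omega$ be a component of $\Omega_{x,y}$, let
        $e\in\R$, and let $U\subset\Omega$ be an open set, possibly empty,
        containing all the geodesics of $\Omega$ of energy $e$.
        There are $\varepsilon>0$ and a continuous map $\Phi:\Omega\to\Omega$,
        homotopic to the identity, which sends $\{E<e+\varepsilon\}$ into
        $\{E<e-\varepsilon\}\cup U$.
\end{enumerate}

\begin{lem}\label{lem:corner}
    Let $\alpha\cdot\beta$ be a minimizer, with $\alpha$ and $\beta$
    non-constant. Then $\beta$ is the only geodesic of its homotopy class of
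    length at most $L(\beta)$, and likewise for $\alpha$.
\end{lem}

\begin{proof}
    If $\gamma$ is such a geodesic, then $\alpha\cdot\gamma$ is shortest in
    its class. It is thus a geodesic, with the same length and initial velocity
    as $\alpha\cdot\beta$, so $\gamma=\beta$.
    For $\alpha$, use final velocities.
\end{proof}

\subsection{The type of a chord}

The \emph{type} of a chord is the pair formed by its initial and final
velocities.

\begin{lem}\label{lem:type}
    Let $\gamma$ and $\delta$ be chords of the same type with
    $L(\gamma)<L(\delta)$. Then $\delta$ both begins and ends with $\gamma$.
    The geodesic extending them is periodic, and the chords of this type are
    the $c^k\cdot\gamma_0$, $k\geq0$, where $\gamma_0$ is the shortest one and
    the loop $c$ runs through one least period starting from $p$.
\end{lem}

\begin{proof}
    The first assertion follows from (\ref{it:ode}).
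    It shows that $\delta$ recovers its initial velocity after a length
    $L(\delta)-L(\gamma)$, which is therefore a period.
    This applies to any two chords of the given type.
\end{proof}

\begin{lem}\label{lem:tangent}
    Let $\gamma$ and $\delta$ be chords with the same image.
    The initial (resp.\ final) velocity of $\delta$ is collinear with
    $\gamma'(s)$ for some $s$ such that $\gamma(s)=p$ (resp.\ $\gamma(s)=q$).
    In particular, the chords with a given image have finitely many types.
\end{lem}

\begin{proof}
    Take $t_i\downarrow0$ with $\delta(t_i)\neq p$ and write
    $\delta(t_i)=\gamma(s_i)$. Along a subsequence, $s_i\to s$, and then
    $\gamma(s)=p$. In a chart, the line through $p$ and $\delta(t_i)$ tends
    both to $\R\delta'(0)$ and to $\R\gamma'(s)$.
    The same argument works at $q$.
    Finally, $\gamma$ meets $p$ and $q$ finitely many times, and a line
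    contains two unit vectors.
\end{proof}

\section{Chords when the universal cover is contractible}\label{se:aspherical}

\begin{lem}\label{lem:group}
    A torsion-free group $G$ which is a finite union of cosets $C_ig_i$ of
    cyclic subgroups $C_i$ is cyclic.
\end{lem}

\begin{proof}
    Let $x\neq1$. For any $g\in G$, two of the elements $x^kg$ lie in the same
    coset $C_ig_i$. Then $g\in\la x\ra C_ig_i$, and $C_i\cap\la x\ra$ is
    non-trivial, hence of finite index in $C_i$.
    For such an $i$, the set $\la x\ra C_ig_i$ is a finite union of cosets of
    $\la x\ra$. Thus $\la x\ra$ has finite index in $G$.

    It follows that $G$, if non-trivial, is generated by finitely many
    elements $x_j\neq1$, and that $Z:=\bigcap_j\la x_j\ra$ is a central cyclic
    subgroup of finite index $m$.
    For a central subgroup of index $m$, the map $g\mapsto g^m$ is a
    homomorphism $G\to Z$, namely the transfer \cite[10.1.3]{Rob}.
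    It is injective because $G$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite} when the universal cover is
contractible]
    The group $G:=\pi_1(M,p)$ is torsion-free, since $M$ is a finite
    dimensional $K(G,1)$ \cite[Proposition~2.45]{Hat}.
    Suppose that the chords have finitely many images, hence finitely many
    types by Lemma~\ref{lem:tangent}.
    Fix a path $\alpha$ from $q$ to $p$.
    By (\ref{it:min}), every element of $G$, with at most one exception, is
    $[\gamma\cdot\alpha]$ for some chord $\gamma$.
    By Lemma~\ref{lem:type}, the chords of one type give elements of a single
    coset of a cyclic subgroup.
    Lemma~\ref{lem:group} yields $G\simeq\Z$.
    So $M$ is a $K(\Z,1)$ and is homotopy-equivalent to $S^1$, a contradiction.
\end{proof}

\section{Chords when the universal cover is not contractible}\label{se:minmax}

In this section, the universal cover of $M$ is not contractible.
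By Whitehead's theorem, we can fix $k\geq1$ with $\pi_{k+1}(M)\neq0$.

\subsection{Min-max geodesics}

A continuous map $f:S^k\to\Omega(\gamma)$ is \emph{essential} if it is not
homotopic to a constant.
Such maps exist for every path $\gamma$, by Section~\ref{se:paths}. We set
\begin{equation*}
    w(\gamma):=\inf_{f\text{ essential}}\ \max_{s\in S^k}\sqrt{E(f(s))},
\end{equation*}
a finite number which depends only on the homotopy class of $\gamma$.
A geodesic $\delta$ is called \emph{min-max} if $L(\delta)=w(\delta)$ and if
its homotopy class contains a geodesic $\gamma\neq\delta$ with
$L(\gamma)\leq L(\delta)$. In particular $\delta$ is not constant.

\begin{lem}\label{lem:exist}
    Every homotopy class of paths contains a min-max geodesic.
\end{lem}

\begin{proof}
    Let $\gamma$ be a minimizer of the class and $e:=w(\gamma)^2\geq E(\gamma)$.
    We need a geodesic of energy $e$ in $\Omega(\gamma)$ other than $\gamma$.
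    If there is none, we can apply (\ref{it:def}) with $U=\emptyset$ if
    $e>E(\gamma)$, and with $U$ a contractible neighborhood of $\gamma$ if
    $e=E(\gamma)$.
    Take an essential $f$ with $E\circ f<e+\varepsilon$; then $\Phi\circ f$ is
    essential too.
    In the first case, it has values in $\{E<e-\varepsilon\}$, against the
    definition of $w$.
    In the second case this sublevel set is empty, so $\Phi\circ f$ has values
    in $U$ and is not essential.
\end{proof}

\begin{lem}\label{lem:triangle}
    Whenever $\alpha\cdot\beta$ is defined,
    \begin{equation*}
        w(\alpha\cdot\beta)\leq w(\alpha)+L(\beta)\quad\text{and}\quad
        w(\alpha\cdot\beta)\leq L(\alpha)+w(\beta).
    \end{equation*}
\end{lem}

\begin{proof}
    We prove the first inequality, the second being symmetric.
    We may assume that $\beta$ is a minimizer, of length $b>0$.
    Let $a>w(\alpha)$, and let $f:S^k\to\Omega(\alpha)$ be essential with
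    $E\circ f\leq a^2$. Put $\theta:=a/(a+b)$.
    Running through $f(s)$ during $[0,\theta]$ and through $\beta$ during
    $[\theta,1]$ defines an essential map $S^k\to\Omega(\alpha\cdot\beta)$,
    whose paths have energy
    \begin{equation*}
        \frac{E(f(s))}{\theta}+\frac{b^2}{1-\theta}
        \leq a(a+b)+b(a+b)=(a+b)^2.\qedhere
    \end{equation*}
\end{proof}

\subsection{Min-max chords of a given type}

\begin{prop}\label{prop:key}
    If $\delta$ and $\delta_1$ are min-max chords of the same type, then
    $L(\delta_1)\leq2L(\delta)$.
\end{prop}

\begin{proof}
    Otherwise, by Lemma~\ref{lem:type}, $\delta_1=\delta\cdot\sigma\cdot\delta$
    for a non-constant geodesic $\sigma$.
    The class of $\delta$ contains another geodesic of length at most
    $L(\delta)$, so $\sigma\cdot\delta$ is not a minimizer by
    Lemma~\ref{lem:corner}.
    Let $\beta$ be a shorter path homotopic to $\sigma\cdot\delta$.
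    Lemma~\ref{lem:triangle} gives the contradiction
    \begin{equation*}
        L(\delta_1)=w(\delta\cdot\beta)\leq w(\delta)+L(\beta)
        <L(\delta)+L(\sigma\cdot\delta)=L(\delta_1).\qedhere
    \end{equation*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:infinite}]
    Since $\pi_1(M)$ is infinite, Lemma~\ref{lem:exist} provides infinitely
    many min-max chords.
    By Proposition~\ref{prop:key} and Lemma~\ref{lem:type}, each type accounts
    for finitely many of them.
    So there are infinitely many types, and infinitely many images by
    Lemma~\ref{lem:tangent}.
\end{proof}

\section{Logarithmic growth}\label{se:log}

We first make Lemma~\ref{lem:tangent} quantitative.

\begin{lem}\label{lem:count}
    Suppose that $n:=n(\ell;p,q)$ is finite.
    The chords of length at most $\ell$ have at most $4n$ initial velocities
    and at most $4n$ final velocities, hence at most $16n^2$ types.
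\end{lem}

\begin{proof}
    Their initial velocities span finitely many lines $\lambda\subset T_pM$, by
    Lemma~\ref{lem:tangent}.
    For each of them, let $\gamma_\lambda$ be a shortest chord with initial
    velocity in $\lambda$.
    Consider the lines $\lambda$ for which $\gamma_\lambda$ has a given image,
    and let $\gamma$ be a shortest one among these $\gamma_\lambda$.
    By Lemma~\ref{lem:tangent}, each such $\lambda$ is spanned by some
    $\gamma'(s)$ with $\gamma(s)=p$.
    If $0<s<1$, then $\gamma|_{[s,1]}$ is a chord with initial velocity in
    $\lambda$ which is shorter than $\gamma_\lambda$.
    Hence $s\in\{0,1\}$, and at most two lines correspond to the given image.
    This leaves at most $2n$ lines and $4n$ unit vectors.
    For final velocities, argue with $\gamma|_{[0,s]}$.
\end{proof}

We now place ourselves under the hypotheses of Theorem~\ref{thm:log}.
Fix a point $o\in M$, a loop $\eta$ at $o$ whose class $h$ has infinite order,
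and the constant $r$ given by (\ref{it:r}) for $K$.
For $p,q\in K$, choose paths $\alpha$ from $p$ to $o$ and $\beta$ from $o$ to
$q$, with lengths bounded in terms of $K$ only.
The constants $A$, $B$ and $D$ below do not depend on $p,q\in K$.
Whenever a value of $n(\ell;p,q)$ is to be bounded from below, we may assume
that it is finite.

\subsection{Growth of min-max chords}

\begin{proof}[Proof of Theorem~\ref{thm:log} when the universal cover is not
contractible]
    For $m\geq1$, let $\delta_m$ be a min-max chord homotopic to
    $\alpha\cdot\eta^m\cdot\beta$.
    These chords are pairwise distinct.
    If $\bar o$ is the constant path at $o$, Lemma~\ref{lem:triangle} gives
    \begin{equation*}
        L(\delta_m)\leq L(\alpha)+w(\bar o)+mL(\eta)+L(\beta)\leq Am
    \end{equation*}
    for some constant $A>0$.
    Let $n:=n(\ell;p,q)$ and $N:=\lfloor\ell/A\rfloor$.
    From $\delta_1,\ldots,\delta_N$, discard the shortest chord of each type,
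    and let $S$ be the sum of $1/L(\delta_m)$ over the remaining ones.
    By Lemma~\ref{lem:count}, at most $16n^2$ chords are discarded, so
    \begin{equation*}
        S\geq\sum_{16n^2<m\leq N}\frac1{Am}\geq\frac1A\log\frac{N+1}{16n^2+1}.
    \end{equation*}

    Consider now the initial velocity $v$ of a remaining chord.
    By Lemma~\ref{lem:type}, it generates a periodic geodesic, of least period
    $P$ for arc length.
    Take a type with initial velocity $v$, and let $s$ be the length of its
    discarded chord.
    By Proposition~\ref{prop:key}, the remaining chords of this type have
    distinct lengths $s+jP$ with $1\leq j\leq s/P$.
    Their contribution to $S$ is at most $(s/P)(1/s)=1/P$.
    The geodesic meets $q$ at most $P/r$ times per period, so at most $P/r$
    types have initial velocity $v$.
    Thus $v$ contributes at most $1/r$, and $S\leq4n/r$ by
    Lemma~\ref{lem:count}. Since $\log(1+x^2)\leq x$ for $x\geq0$,
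    \begin{equation*}
        \log\frac{\ell}{A}\leq\log(N+1)\leq\frac{4A}{r}\,n+\log(16n^2+1)
        \leq\Big(\frac{4A}{r}+4\Big)n.\qedhere
    \end{equation*}
\end{proof}

\subsection{Growth of minimizers}

In the remaining case, we get a bound of order $\ell^{1/4}$.
For finitely generated groups, \cite{All} has a linear bound here; the argument
below makes no such assumption.

\begin{proof}[Proof of Theorem~\ref{thm:log} when the universal cover is
contractible]
    As in Section~\ref{se:aspherical}, $\pi_1(M,o)$ is torsion-free, and it is
    not cyclic because $M$ is not homotopy-equivalent to $S^1$.
    By Lemma~\ref{lem:group}, $\la h\ra$ has infinite index.
    Fix an integer $D\geq1+2L(\eta)/r$ and loops $\zeta_1,\ldots,\zeta_D$ at
    $o$ such that the cosets $\la h\ra[\zeta_i]$ are distinct.
    Given an integer $J\geq1$, choose a minimizer homotopic to
    \begin{equation*}
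        \alpha\cdot\eta^m\cdot\zeta_i\cdot\beta
        \quad\text{for each } 0\leq m\leq J^2 \text{ and } 1\leq i\leq D.
    \end{equation*}
    At most one of them is constant, so we obtain at least $DJ^2$ distinct
    chords. Their lengths are at most $\ell_J:=L(\eta)J^2+B$ for some constant
    $B>0$. Let $n:=n(\ell_J;p,q)$.
    Sort these chords into packets according to their index $i$ and their type.
    There are at most $16Dn^2$ packets, and we call \emph{large} those with
    more than $J$ elements.

    We claim that the large packets involve at most two initial velocities.
    Identify $\pi_1(M,o)$ with $\pi_1(M,p)$ by means of $\alpha$.
    The chords of a large packet are of the form $c^k\cdot\gamma_0$, as in
    Lemma~\ref{lem:type}.
    If two of them have indices $m,m'$ and exponents $k,k'$, then
    $h^{m'-m}=[c]^{k'-k}$.
    Let $j$ be the least positive integer with $h^j\in\la[c]\ra$, and write
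    $[c]^e=h^{\pm j}$ with $e\geq1$.
    The indices $m$ in the packet are congruent modulo $j$, so the two extreme
    ones differ by $tj\leq J^2$ for some integer $t\geq J$.
    Hence $j\leq J$, and the corresponding exponents differ by $te\geq Je$.
    Some minimizer therefore has $c^{Je}$ as a proper initial arc.
    By Lemma~\ref{lem:corner}, for $1\leq u\leq J$, the loop $c^{ue}$ is the
    only minimizer in the class $h^{\pm uj}$.
    If $c_1,e_1,j_1$ come from another large packet with the same sign, then
    $c^{j_1e}$ and $c_1^{je_1}$ are both the only minimizer in the class
    $h^{\pm jj_1}$. So $c$ and $c_1$ have the same initial velocity, which
    proves the claim.

    By (\ref{it:r}), at most $\ell_J/r+1$ of our chords share an initial
    velocity. Counting the small and the large packets separately, we find
    \begin{equation*}
        DJ^2\leq16Dn^2J+2\Big(\frac{L(\eta)J^2+B}{r}+1\Big).
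    \end{equation*}
    By the choice of $D$, this implies $16D\,n(\ell_J;p,q)^2\geq J-2B/r-2$ for
    every $J\geq1$.
    As $n(\ell;p,q)$ is non-decreasing in $\ell$, it is bounded from below by
    $a\ell^{1/4}+b$, with $a>0$ and $b\in\R$ independent of $p,q\in K$.
    It remains to note that $\ell^{1/4}\geq\frac14\log\ell$.
\end{proof}

\end{document}
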